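\documentclass[oneside,notitlepage,12pt]{article}

\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{tw}{Theorem}[section]
\newtheorem{wn}[tw]{Corollary}
\newtheorem{lm}[tw]{Lemma}

\newcommand{\fra}{Fra\"iss\'e}
\newcommand{\fK}{\mathfrak K}
\newcommand{\Ef}{\mathcal F}
\newcommand{\qlim}{\mathcal L}
\newcommand{\cmp}{\circ}
\newcommand{\rest}{{\restriction}}
\newcommand{\loe}{\leqslant}
\newcommand{\goe}{\geqslant}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Seq}{\operatorname{Seq}}
\newcommand{\map}[3]{#1\colon #2\to #3}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{\fra\ sequences: cofinality and uniqueness\\ from one maximal ladder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Kubi\'s's theorem on the existence, cofinality, uniqueness and homogeneity of \fra\ sequences. The last three properties come from a single maximality argument, which is the same for all infinite regular lengths.
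\end{abstract}

\tableofcontents

\section{Introduction}

Cantor's characterization of the rational order is the prototype of a large family of theorems. Each of them says that a class of small structures with amalgamation determines a unique large structure which is universal and homogeneous. \fra~\cite{F} proved such a theorem for countable relational structures and J\'onsson~\cite{J} for uncountable ones. Versions for categories are due to Droste \& G\"obel~\cite{DG} and Rosick\'y~\cite{R}.

Kubi\'s~\cite{K} replaced the large structure by a sequence approximating it, called a \emph{\fra\ sequence}. His main theorem concerns an infinite regular cardinal $\kappa$ and a directed category with amalgamation which is dominated by at most $\kappa$ arrows. If all sequences shorter than $\kappa$ have co-cones, then there is a \fra\ sequence of length $\kappa$. If, moreover, these short sequences have co-limits or can be amalgamated, then the \fra\ sequence is unique, satisfies the back-and-forth principle, and receives an arrow from every sequence of length $<\kappa^+$ \cite[Thm.~3.7, Cor.~4.7]{K}. The separate conclusions also hold under weaker assumptions on the category, for sequences that are countable or suitably continuous \cite[Thms.~3.11, 3.12, 3.15, 4.4]{K}. We prove all these statements.

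In \cite{K}, the sequences are first made continuous, if necessary in a larger category. One transfinite recursion then gives cofinality. Another gives uniqueness, by building two interlaced index functions and two families of arrows. Each recursion has a successor step and a limit step. Caramello's proof of uniqueness~\cite{C} has the same shape, and the recent account of Kostana~\cite{Ko}, for classes of models, likewise uses a recursion with even, odd and limit steps. The alternative arguments by Baire category \cite[Cor.~3.8]{K} and by the Rasiowa--Sikorski lemma~\cite{K2} concern existence.

Our aim is to replace both recursions by one argument. A \emph{ladder} between two sequences is a commuting family of arrows from the first to the second. We take a maximal ladder and observe that, if it were short, one amalgamation would add a rung. This gives cofinality. When the first sequence is also \fra, the same amalgam can be placed inside it, and this gives an isomorphism. No index functions are constructed, the extension step does not distinguish successors from limits, and the sequences need not be made continuous. As a by-product, two \fra\ sequences of the same regular length are isomorphic as soon as \emph{one} of them is continuous.

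The ingredients have earlier sources. Amalgamating and then returning to the \fra\ sequence is the step used in \cite[Prop.~3.1]{K}. Our hypothesis on the first sequence is a local form of the \emph{smoothness} of Baldwin \& Shelah~\cite[Def.~4.1]{BS}, who use it for the uniqueness of homogeneous-universal models. Recognizing an isomorphism by diagonal arrows is, in dual form, Morita's lemma from shape theory (see~\cite{MS}). For existence we only shorten the classical bookkeeping argument, and claim no new idea there. None of these results is used without proof.

Section~\ref{SPre} fixes the terminology. Section~\ref{SMain} proves the main theorem (Theorem~\ref{TMain}), the central step being Theorem~\ref{TLadder}. Section~\ref{SQuasi} shows that the same step works for quasi-limits. The further results of \cite{K}, on sequences over functors, amalgamation structures and specific applications, are not discussed.

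\section{Preliminaries}\label{SPre}

The terminology follows \cite{K}. Throughout, $\fK$ is a nonempty, locally small category and $\kappa$ is an infinite regular cardinal.

We call $\fK$ \emph{directed} if any two objects have arrows into a common one. It has the \emph{amalgamation property} if for any arrows $f,g$ with a common domain there are $f',g'$ with $f'\cmp f=g'\cmp g$. For a family of arrows $\Ef$, let $\Dom(\Ef)$ consist of their domains. The family is \emph{dominating} if
\begin{enumerate}
\item[(D1)] every object has an arrow into a member of $\Dom(\Ef)$;
\item[(D2)] for every arrow $h$ with domain in $\Dom(\Ef)$ there is $k$ with $k\cmp h\in\Ef$.
\end{enumerate}

A \emph{sequence} $\vec x$ is a functor into $\fK$ from a nonzero ordinal, its \emph{length}. Its terms are written $x_\xi$ and its \emph{bonding arrows} $\map{x_\xi^\eta}{x_\xi}{x_\eta}$. The category is \emph{$\kappa$-bounded} if each sequence of length $<\kappa$ has a co-cone, and \emph{$\kappa$-complete} if each has a co-limit. A sequence $\vec x$ is \emph{continuous} if $\{x_\xi^\rho\}_{\xi<\rho}$ is a co-limit of $\vec x\rest\rho$ for every limit ordinal $\rho$ below its length. This is automatic for lengths $\loe\omega$.

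\subsection{Categories of sequences}

A \emph{transformation} $\vec x\to\vec y$ consists of an order preserving map $\varphi$ between the lengths and a natural family of arrows $x_\xi\to y_{\varphi(\xi)}$. As in the Ind-completion, two transformations define the same \emph{arrow of sequences} if, for each $\xi$, their $\xi$th components become equal after composing with bonding arrows of $\vec y$.\footnote{The relation in \cite[Section 2.1]{K} is worded differently. It implies this one, and the two agree when the index maps have cofinal range, as they do for all isomorphisms produced by our ladders.} Sequences of length $<\kappa$ form a category $\Seq_{<\kappa}(\fK)$. Objects are regarded as sequences of length one. Thus a co-cone is an arrow $\vec x\to a$, and there are canonical arrows $\map{x_\xi^\infty}{x_\xi}{\vec x}$.

A transformation $\vec x\to\vec x$ whose components are bonding arrows represents the identity. Hence the inclusion of a cofinal subsequence is an isomorphism: its inverse sends $x_\xi$, by the bonding arrow, to the first term of the subsequence with index $\goe\xi$.

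\section{\fra\ sequences}\label{SMain}

A sequence $\vec u$ is \emph{\fra} if
\begin{enumerate}
\item[(U)] every object has an arrow into some $u_\xi$;
\item[(A)] for every $\xi$ and every $\map f{u_\xi}b$ there are $\eta\goe\xi$ and $\map kb{u_\eta}$ with $k\cmp f=u_\xi^\eta$.
\end{enumerate}
It is \emph{$\kappa$-\fra} if in addition its length is $\kappa$. The index $\eta$ in (A) can always be increased.

\subsection{Smooth sequences}

Call a sequence $\vec x$ \emph{smooth} if, for every $\rho>0$ below its length and every co-cone $\{\map{c_\xi}{x_\xi}a\}_{\xi<\rho}$, there are $\map gab$ and $\map h{x_\rho}b$ such that
$$g\cmp c_\xi=h\cmp x_\xi^\rho\qquad\text{for all }\xi<\rho.$$

\begin{lm}\label{LSmooth}
A sequence $\vec x$ of length $\loe\kappa$ is smooth in each of the following cases.
\begin{enumerate}
\item[(a)] $\vec x$ is continuous, and either $\fK$ has the amalgamation property or $\vec x$ is \fra.
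\item[(b)] $\fK$ is $\kappa$-complete and has the amalgamation property.
\item[(c)] $\fK$ is $\kappa$-bounded and $\Seq_{<\kappa}(\fK)$ has the amalgamation property.
\end{enumerate}
\end{lm}

\begin{proof}
(a) For limit $\rho$, take $g=\id_a$ and get $h$ from the co-limit. For $\rho=\xi+1$, it suffices to amalgamate $c_\xi$ with $x_\xi^\rho$. If $\vec x$ is \fra, this is done by (A), which gives $g\cmp c_\xi=x_\rho^\eta\cmp x_\xi^\rho$ for some $g$ and some $\eta\goe\rho$.

(b) The co-cones $\{c_\xi\}_{\xi<\rho}$ and $\{x_\xi^\rho\}_{\xi<\rho}$ induce two arrows out of the co-limit of $\vec x\rest\rho$. Amalgamate these.

(c) Amalgamate the two co-cones in $\Seq_{<\kappa}(\fK)$, then compose with a co-cone over the resulting sequence.
\end{proof}

\subsection{The existence}

\begin{tw}[Existence]\label{TExist}
If $\fK$ is directed, $\kappa$-bounded, has the amalgamation property and has a dominating family $\Ef$ with $|\Ef|\loe\kappa$, then $\fK$ has a $\kappa$-\fra\ sequence.
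\end{tw}

\begin{proof}
Write $f\preccurlyeq g$ if $g=k\cmp f$ for some $k$. The arrows out of any object $a$ have a $\preccurlyeq$-cofinal family of size $\loe\kappa$. Indeed, fix $\map ea{a'}$ with $a'\in\Dom(\Ef)$. By amalgamation, each arrow out of $a$ lies below some $h\cmp e$, and by (D2) we may take $h\in\Ef$.

List all pairs in $\kappa\times\kappa$ as $\pair{\xi_\alpha}{i_\alpha}$, $\alpha<\kappa$, with $\xi_\alpha\loe\alpha$. (List each pair $\kappa$ times and replace the offending entries by $\pair00$.) Start with any $u_0$ and use any co-cone at limit stages. Once $u_\xi$ is defined, fix a cofinal family $\{f_{\xi,i}\}_{i<\kappa}$ of arrows out of it. Given $u_\alpha$, use amalgamation to choose $u_\alpha^{\alpha+1}$ with
$$f_{\xi_\alpha,i_\alpha}\preccurlyeq u_\alpha^{\alpha+1}\cmp u_{\xi_\alpha}^\alpha.$$
In the end every arrow out of $u_\xi$ lies below some $u_\xi^\eta$, which is (A). For (U), take arrows $a\to b\leftarrow u_0$ and apply (A) to the second one.
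\end{proof}

The co-cones at limit stages are arbitrary, so in a $\kappa$-complete category the sequence can be taken continuous.

\subsection{Ladders}

Fix sequences $\vec x$ and $\vec u$. A \emph{rung} is an arrow $\map p{x_\xi}{u_\eta}$, taken together with its \emph{source index} $\xi$ and its \emph{target index} $\eta$. We use $p$ itself in place of these indices. Thus $\map p{x_p}{u_p}$, and $x_p^q$, $u_p^q$ are bonding arrows.

Write $p<q$ if both indices of $q$ exceed the corresponding indices of $p$ and the square
$$\xymatrix@C=3.5em{
u_p\ar[r]^{u_p^q}\ar@{-->}[dr]^{d} & u_q\\
x_p\ar[u]^{p}\ar[r]_{x_p^q} & x_q\ar[u]_{q}
}$$
commutes. Write $p\ll q$ if, in addition, it has a \emph{diagonal}, that is, an arrow $d$ with $d\cmp p=x_p^q$ and $q\cmp d=u_p^q$. A \emph{ladder} is a nonempty set of rungs, any two of which are comparable under $<$. It is \emph{braced} if any two are comparable under $\ll$.

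A ladder $C$ is well ordered by $<$. We denote by $\rho(C)$ the least ordinal exceeding all its source indices, and by $\sigma(C)$ the least ordinal exceeding all its target indices. An arrow of sequences $F$ \emph{extends} a rung $p$ if $F\cmp x_p^\infty=u_p^\infty\cmp p$.

\begin{lm}\label{LLadder}
A ladder $C$ induces an arrow $\map{F_C}{\vec x\rest\rho(C)}{\vec u\rest\sigma(C)}$ extending all its rungs. If $C$ is braced and has no last rung, then $F_C$ is an isomorphism.
\end{lm}

\begin{proof}
The ladder is a natural transformation between the cofinal subsequences $\{x_p\}_{p\in C}$ and $\{u_p\}_{p\in C}$, which gives $F_C$. For the second claim, let $p'$ be the successor of $p$ in $C$ and choose a diagonal $d_p$ for $p\ll p'$. For $p<q$ in $C$ we have
$$d_q\cmp u_p^q=d_q\cmp u_{p'}^q\cmp p'\cmp d_p=d_q\cmp q\cmp x_{p'}^q\cmp d_p=x_{p'}^{q'}\cmp d_p,$$
so $\{d_p\}_{p\in C}$ is a transformation in the opposite direction. It is inverse to $F_C$, since $d_p\cmp p$ and $p'\cmp d_p$ are bonding arrows.
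\end{proof}

\begin{tw}[Extension]\label{TLadder}
Let $\vec u$ be $\kappa$-\fra\ and let $\vec x$ be a smooth sequence of length $\lambda\loe\kappa$.
\begin{enumerate}
\item[(i)] Every rung extends to an arrow $\vec x\to\vec u$.
\item[(ii)] If $\vec x$ is also $\kappa$-\fra, every rung extends to an isomorphism $\vec x\to\vec u$.
\end{enumerate}
\end{tw}

\begin{proof}
By Zorn's lemma, the given rung belongs to a maximal ladder $C$. In case (ii), take a maximal braced ladder instead. Put $\rho=\rho(C)$ and $\sigma=\sigma(C)$. By Lemma~\ref{LLadder} it suffices to show that $\rho=\lambda$. Note that in case (ii) this forces $|C|=\kappa$, so that $C$ has no last rung and $\sigma=\kappa$.

Suppose $\rho<\lambda$. Then $|C|<\kappa$, hence $\sigma<\kappa$ by regularity. Apply smoothness to the co-cone $\vec x\rest\rho\to\vec u\rest\sigma\to u_\sigma$ given by $F_C$. We obtain $\map g{u_\sigma}b$ and $\map h{x_\xi}b$, where $\xi=\rho$, such that
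\begin{equation}\label{EStar}
g\cmp u_p^\sigma\cmp p=h\cmp x_p^\xi\qquad\text{for all }p\in C.\tag{$*$}
\end{equation}
In case (ii) we may assume that $h$ is an identity, at the cost of increasing $\xi$. Indeed, (A) for $\vec x$ gives $\ell\cmp h=x_\rho^{\xi'}$ for some $\ell$ and some $\xi'\goe\rho$, and \eqref{EStar} remains true with $\xi'$, $\ell\cmp g$, $\id_{x_{\xi'}}$ in place of $\xi$, $g$, $h$.

By (A) for $\vec u$, there are $\eta\goe\sigma$ and $\map kb{u_\eta}$ with $k\cmp g=u_\sigma^\eta$. Consider the rung
$$\map{q=k\cmp h}{x_\xi}{u_\eta}.$$
Composing \eqref{EStar} with $k$ shows that $p<q$ for all $p\in C$. If $h$ is an identity, then $g\cmp u_p^\sigma$ is a diagonal, so $p\ll q$. In both cases $C\cup\{q\}$ contradicts maximality.
\end{proof}

By (U), there is always at least one rung from $\vec x$ to $\vec u$. It remains to read off the consequences.

\subsection{Cofinality}

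\begin{wn}[Cofinality]\label{CCof}
Suppose $\fK$ has the amalgamation property. A $\kappa$-\fra\ sequence receives an arrow from every continuous sequence of length $<\kappa^+$. A \fra\ sequence of arbitrary length receives an arrow from every sequence of countable length.
\end{wn}

\begin{proof}
For the first claim, pass to a closed cofinal subsequence of length $\loe\kappa$. It is continuous, so Lemma~\ref{LSmooth}(a) and Theorem~\ref{TLadder}(i) apply.

The second claim reduces to the first. A countable sequence has a cofinal subsequence of length $\loe\omega$. Any \fra\ sequence is isomorphic to one of infinite regular length: take a cofinal subsequence or, if there is a last term, the constant $\omega$-sequence on that term.
\end{proof}

\subsection{The back-and-forth principle}

A pair $\pair{\vec x}{\vec u}$ of \fra\ sequences satisfies the \emph{back-and-forth principle} if every arrow $x_\xi\to\vec u$ has the form $F\cmp x_\xi^\infty$ for an isomorphism $\map F{\vec x}{\vec u}$. Equivalently, every rung extends to an isomorphism. Thus Lemma~\ref{LSmooth}(a) and Theorem~\ref{TLadder}(ii) give the following, with no assumption on $\fK$.

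\begin{wn}[Uniqueness]\label{CUniq}
If $\vec x,\vec u$ are $\kappa$-\fra\ and $\vec x$ is continuous, then $\pair{\vec x}{\vec u}$ satisfies the back-and-forth principle, and so $\vec x$ and $\vec u$ are isomorphic. In particular, this holds for any two $\omega$-\fra\ sequences.
\end{wn}

This contains \cite[Thm.~3.15, Cor.~4.5]{K}. Some hypothesis on $\vec x$ is needed, as the trees of \cite[Section 5.5]{K} show. Homogeneity follows from the back-and-forth principle in the usual way.

\begin{lm}[Homogeneity]\label{LHom}
Suppose $\fK$ has the amalgamation property, $\vec u$ is \fra, and $\pair{\vec u}{\vec u}$ satisfies the back-and-forth principle. Then $\vec u$ is \emph{homogeneous}: for any object $a$ and arrows $\map{i,j}a{\vec u}$, some automorphism $F$ of $\vec u$ satisfies $F\cmp i=j$.
\end{lm}

\begin{proof}
Write $i=u_\xi^\infty\cmp i_0$ and $j=u_\eta^\infty\cmp j_0$. Amalgamation gives $h\cmp i_0=g\cmp j_0$, and (A) gives $k\cmp g=u_\eta^\zeta$. Let $F$ be an automorphism extending the rung $\map{k\cmp h}{u_\xi}{u_\zeta}$. Then $F\cmp i=u_\zeta^\infty\cmp k\cmp g\cmp j_0=j$.
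\end{proof}

We arrive at the main theorem, \cite[Cor.~4.7]{K}. It makes no continuity assumption on the sequences.

\begin{tw}[Kubi\'s]\label{TMain}
Let $\fK$ be directed, with the amalgamation property, and dominated by at most $\kappa$ arrows. Suppose that $\fK$ is $\kappa$-complete, or that it is $\kappa$-bounded and $\Seq_{<\kappa}(\fK)$ has the amalgamation property. Then:
\begin{enumerate}
\item[(a)] $\fK$ has a $\kappa$-\fra\ sequence $\vec u$.
\item[(b)] Every sequence of length $<\kappa^+$ has an arrow into $\vec u$.
\item[(c)] Any two $\kappa$-\fra\ sequences satisfy the back-and-forth principle. In particular, $\vec u$ is homogeneous and unique up to isomorphism.
\end{enumerate}
\end{tw}

\begin{proof}
Part (a) is Theorem~\ref{TExist}. By Lemma~\ref{LSmooth}(b),(c), all sequences of length $\loe\kappa$ are smooth. Every sequence of length $<\kappa^+$ has a cofinal subsequence of such length. So Theorem~\ref{TLadder} gives (b) and, together with Lemma~\ref{LHom}, also (c).
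\end{proof}

\section{Quasi-limiting operators}\label{SQuasi}

Kubi\'s also proves the back-and-forth principle when co-limits are replaced by distinguished co-cones \cite[Thm.~4.4]{K}. A \emph{partial quasi-limiting operator} $\qlim$ assigns a co-cone $\vec s\to\qlim\vec s$ to certain sequences $\vec s$ of length $<\kappa$. We need only the following part of its definition: whenever $\qlim\vec s$ and $\qlim\vec t$ are defined, each isomorphism $\vec s\to\vec t$ induces an arrow $\qlim\vec s\to\qlim\vec t$ commuting with it and with the two co-cones.

A sequence $\vec x$ of length $\kappa$ is \emph{$\qlim$-continuous} if, for every limit ordinal $\rho<\kappa$, the operator assigns to $\vec x\rest\rho$ the co-cone $\{x_\xi^\rho\}_{\xi<\rho}$. When $\qlim$ is defined everywhere, using it at limit stages makes the sequence of Theorem~\ref{TExist} $\qlim$-continuous.

\begin{tw}
For any partial quasi-limiting operator $\qlim$, any two $\qlim$-continuous $\kappa$-\fra\ sequences $\vec x,\vec u$ satisfy the back-and-forth principle.
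\end{tw}

\begin{proof}
The proof of Theorem~\ref{TLadder}(ii) used smoothness only to obtain \eqref{EStar} for a braced ladder $C$ with $\rho,\sigma<\kappa$. If $C$ has a last rung, then $\rho$ is a successor and \eqref{EStar} follows from (A) for $\vec x$, as in Lemma~\ref{LSmooth}(a). Otherwise $\rho$ and $\sigma$ are limit ordinals and $F_C$ is an isomorphism, by Lemma~\ref{LLadder}. It induces an arrow $\map h{x_\rho}{u_\sigma}$, which satisfies \eqref{EStar} with $g=\id_{u_\sigma}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} J.T. Baldwin, S. Shelah, \emph{The primal framework II: smoothness}, Ann. Pure Appl. Logic 55 (1991) 1--34; arXiv:math/9201246.

\bibitem{C} O. Caramello, \emph{\fra's construction from a topos-theoretic perspective}, Log. Univers. 8 (2014) 261--281; arXiv:0805.2778.

\bibitem{DG} M. Droste, R. G\"obel, \emph{A categorical theorem on universal objects and its application in abelian group theory and computer science}, Contemp. Math. 131, Part 3 (1992) 49--74.

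\bibitem{F} R. \fra, \emph{Sur l'extension aux relations de quelques propri\'et\'es des ordres}, Ann. Sci. \'Ecole Norm. Sup. 71 (1954) 363--388.

\bibitem{J} B. J\'onsson, \emph{Homogeneous universal relational systems}, Math. Scand. 8 (1960) 137--142.

\bibitem{Ko} Z. Kostana, \emph{Homogeneity of the L\'evy collapse from the perspective of \fra\ theory}, preprint, 2026; arXiv:2603.06285.

\bibitem{K} W. Kubi\'s, \emph{\fra\ sequences: category-theoretic approach to universal homogeneous structures}, Ann. Pure Appl. Logic 165 (2014) 1755--1811; arXiv:0711.1683.

\bibitem{K2} W. Kubi\'s, \emph{Metric-enriched categories and approximate \fra\ limits}, preprint, 2012; arXiv:1210.6506.

\bibitem{MS} S. Marde\v si\'c, J. Segal, \emph{Shape Theory}, North-Holland, Amsterdam, 1982.

\bibitem{R} J. Rosick\'y, \emph{Accessible categories, saturation and categoricity}, J. Symbolic Logic 62 (1997) 891--901.

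\end{thebibliography}

\end{document}
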